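\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\gm}{g_M}
\newcommand{\gn}{g_N}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Contractions and mean curvature flow]{Contractions under mean curvature flow:\\ a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savas-Halilaj and Smoczyk proved that, under suitable curvature conditions, the mean curvature flow deforms a strictly length decreasing map from a compact manifold $M$ to a complete manifold $N$ into a constant map. We give a short proof based on the maximum principle and linear parabolic theory. It needs no lower curvature bound on $N$, and it shows that the Lipschitz constant decays exponentially.
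\end{abstract}

\maketitle

\section{Introduction}

A smooth map $f:M\to N$ between Riemannian manifolds is a \emph{contraction} if $f^*\gn\le\gm$, and it is \emph{strictly length decreasing} if $f^*\gn<\gm$ at each point. One can try to simplify such a map by moving its graph in $M\times N$ by mean curvature. All manifolds below are connected and without boundary.

Building on work of Wang \cite{W}, Tsui and Wang \cite{TW} showed that this flow takes strictly area decreasing maps between unit spheres to constants. Lee and Lee \cite{LL}, and then Savas-Halilaj and Smoczyk \cite{SS1}, extended the result to compact manifolds under weaker curvature conditions. For strictly length decreasing maps, the compactness of $N$ was removed in \cite{SS2}. Our aim is a simpler proof of the main theorem of \cite{SS2}, in the following slightly stronger form.

\begin{thm}
Let $M$ be a compact Riemannian manifold of dimension $m\ge2$ and $N$ a complete Riemannian manifold. Suppose that, for some $\sigma>0$,
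$$\sec_M\ge-\sigma,\qquad \Ric_M\ge(m-1)\sigma,\qquad \sec_N\le\sigma.$$
If $f:M\to N$ is strictly length decreasing, then the mean curvature flow of its graph exists for all $t\ge0$ and consists of graphs of maps $f_t$ with
$$f_t^*\gn\le c_0e^{-\kappa t}\gm$$
for some constants $c_0\in(0,1)$ and $\kappa>0$. As $t\to\infty$, the maps $f_t$ converge smoothly to a constant map.
\end{thm}

In \cite{SS2} it is also assumed that $\sec_M>-\sigma$ and that $\sec_N$ is bounded below. The proof there confines the graphs on finite time intervals by a mean curvature estimate, obtained from tensors on the normal bundle. It then excludes singularities as in \cite{W}, using an inequality for the Jacobian of the projection to $M$, Nash's embedding, Huisken's monotonicity formula, a blow-up and White's regularity theorem \cite{Wh}. A related route, taken in \cite{ASS} for two-dimensional targets, combines a mean curvature estimate with a Bernstein theorem.

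We use none of these tools, and we never estimate the curvature of the graphs directly. Confinement for all time follows from the decrease of volume. Singularities are excluded by one Bochner inequality, for the norm of a differential $du$ measured with $s=\gm-f_t^*\gn$ instead of the induced metric. For coordinate functions $u$ it produces a family of subsolutions of the heat equation, and for solutions $u$ of the heat equation it gives a gradient bound. Together, these force $df_t$ to be continuous up to the final time. Linear theory does the rest.

The tensor $s$, its evolution equation and the preservation of its positivity come from \cite{TW,SS1}. Lemmas \ref{evol} and \ref{decay} are versions of those results, proved here in full. Lemma \ref{bochner} is a tangential counterpart of the comparison of the mean curvature with $s$ in \cite{Sm1,SS2}. Deducing continuity from a family of subsolutions is an idea of Evans \cite{E} and Krylov \cite{K}; see also Caffarelli \cite{C} for systems. Those authors rely on the weak Harnack inequality, which the gradient bound makes unnecessary here.

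\section{Graphs}

\subsection{Basic facts}
We give $M\times N$ the product metric. Its connection is $\bar\nabla$ and its curvature tensor is $R$, with the sign for which $\langle R(v,w)w,v\rangle$ is the sectional curvature of an orthonormal pair. For $c>0$ the tensor
$$S_c:=c\,\pi_M^*\gm-\pi_N^*\gn$$
is parallel. Given an immersion $F:M\to M\times N$, let $g$ be the induced metric and put $\phi:=\pi_M\circ F$ and $s_c:=F^*S_c$. We write $S:=S_1$ and $s:=s_1$.

Suppose that $s_c\ge0$ and that $\phi$ is homotopic to the identity. Since $(1+c)\phi^*\gm=g+s_c>0$, the map $\phi$ is a covering. It is surjective on $\pi_1$, so it is a diffeomorphism. Thus $F(M)$ is the graph of a map $f$ with $f^*\gn\le c\,\gm$. In the parametrization $x\mapsto(x,f(x))$ we have $g=\gm+f^*\gn$ and $s_c=c\,\gm-f^*\gn$.

\subsection{The second fundamental form}
Let $\nabla$, $\Delta$ and $\Ric$ be the connection, the rough Laplacian and the Ricci operator of $g$, and let $\{e_k\}$ be a $g$-orthonormal frame. We identify tangent vectors with their images under $dF$. The second fundamental form $A=\nabla dF$ takes normal values, and $H=\trace_gA$ is the mean curvature vector. The Weitzenb\"ock formula \cite{ES}, for $F$ and for a function $u$, reads
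\begin{equation}\label{weitz}
\begin{aligned}
(\Delta dF)(v)&=\nabla_vH+dF(\Ric v)-\sum_kR(v,e_k)e_k,\\
\Delta du&=d\Delta u+du\circ\Ric.
\end{aligned}
\end{equation}

Let $F(M)$ be the graph of $f$, and let $\nabla df$ be the Hessian of $f$ with respect to $\gm$ and $\gn$. Then $A$ and $(0,\nabla df)$ differ by tangent vectors. These are annihilated by the map $(v,\eta)\mapsto\eta-df(v)$. Hence, writing $H=(H_M,H_N)$,
\begin{equation}\label{hess}
H_N-df(H_M)=\trace_g\nabla df.
\end{equation}

\subsection{Singular decomposition}
At a point of a graph, take a $\gm$-orthonormal basis $\{\alpha_k\}$ that diagonalizes $f^*\gn$, and put $\lambda_k:=|df(\alpha_k)|$. The vectors
\begin{equation}\label{frame}
e_k=\frac{(\alpha_k,df(\alpha_k))}{\sqrt{1+\lambda_k^2}}
\end{equation}
form an orthonormal basis of the tangent space. The normal vectors are those of the form $\xi=(-df^{T}\eta,\eta)$. If $f^*\gn\le c_0\gm$ with $c_0<1$, then also $|df^T\eta|^2\le c_0|\eta|^2$. With $\varepsilon:=(1-c_0)/(1+c_0)$ it follows that
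\begin{equation}\label{signs}
s\ge\varepsilon g\qquad\text{and}\qquad S_c(\xi,\xi)\le-\varepsilon|\xi|^2
\end{equation}
for all normal vectors $\xi$ and all $c\le1$.

\section{Evolution equations}

From now on the hypotheses of the Theorem are in force. Fix $c_0\in(0,1)$ with $f^*\gn<c_0\gm$, let $\varepsilon$ be as above, and set $\kappa:=(m-1)\sigma\varepsilon$.

Every compact immersed submanifold has a unique smooth mean curvature flow for a short time; see \cite{Sm2}. Let $F:M\times[0,T)\to M\times N$, $T\le\infty$, be the maximal solution of $\partial_tF=H$ with $F(x,0)=(x,f(x))$. Put
$$\Box:=\partial_t-\Delta,$$
where $\partial_t$ is the ordinary time derivative on tensors on $M$ and the covariant one on $F^*T(M\times N)$. A smooth function $y$ on $M\times N$, restricted to the flow, satisfies
\begin{equation}\label{ambient}
\Box y=-\sum_k\bar\nabla^2y(e_k,e_k).
\end{equation}

By the \emph{parallel extension} of a vector $v$ at $(p,t)$ we mean the time independent local field $W$ obtained by parallel transport along the $g(t)$-geodesics from $p$. At $(p,t)$ we have $\nabla W=0$ and $\Delta W=0$, so there $\Box$ commutes with inserting $W$ into a tensor.

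\begin{lemma}\label{evol}
If $c=c(t)$ is smooth and positive, then
\begin{align*}
(\Box s_c)(v,v)={}&c'\,\phi^*\gm(v,v)-2s_c(\Ric v,v)\\
&-2\sum_kS_c\big(A(e_k,v),A(e_k,v)\big)+2\sum_kS_c\big(R(v,e_k)e_k,v\big).
\end{align*}
\end{lemma}

\begin{proof}
Since $(\partial_tdF)(v)=\nabla_vH$, formula \eqref{weitz} gives
$$(\Box dF)(v)=-dF(\Ric v)+\sum_kR(v,e_k)e_k.$$
Now apply the product rule to $s_c=S_c(dF,dF)$.
\end{proof}

\begin{lemma}\label{decay}
For each $t<T$, the submanifold $F(M,t)$ is the graph of a map $f_t$ with $f_t^*\gn\le c_0e^{-\kappa t}\gm$.
\end{lemma}

\begin{proof}
Let $c=c_0e^{-\kappa t}$. By Section 2.1 it suffices to show that $s_c$ stays positive definite, as it is at $t=0$. Otherwise there is a first time at which $s_c\ge0$ has a unit null vector $v$ at some point. Inserting the parallel extension of $v$, we find $(\Box s_c)(v,v)\le0$.

At this time the submanifold is still a graph. We may choose the basis \eqref{frame} so that $v=e_1$ and $\lambda_1^2=c\ge\lambda_k^2$. In Lemma \ref{evol} the Ricci term vanishes because $v$ is a null vector, and the term containing $A$ is non-negative by \eqref{signs}. Let $K_k:=\sec_M(\alpha_1\wedge\alpha_k)$ for $k\ge2$. Using in turn $\sec_N\le\sigma$, $K_k+\sigma\ge0$ and $\sum_kK_k\ge(m-1)\sigma$, we obtain
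\begin{align*}
\frac{1+c}{c}\sum_kS_c\big(R(e_1,e_k)e_k,e_1\big)
&\ge\sum_{k\ge2}\frac{K_k-\sigma\lambda_k^2}{1+\lambda_k^2}
=\sum_{k\ge2}\Big(\frac{K_k+\sigma}{1+\lambda_k^2}-\sigma\Big)\\
&\ge(m-1)\sigma\Big(\frac{2}{1+c_0}-1\Big)=\kappa.
\end{align*}
Therefore $(\Box s_c)(v,v)\ge(c'+2\kappa c)/(1+c)>0$, a contradiction.
\end{proof}

In particular \eqref{signs} holds along the flow, and $s$ is a Riemannian metric. For a smooth function $u$ on the flow, define the vector field $V$ and the function $Q(u)$ by
$$s(V,\cdot\,)=du,\qquad Q(u):=s(V,V)=|du|_s^2.$$

\begin{lemma}\label{bochner}
Every smooth function $u$ on the flow satisfies
$$\Box Q(u)\le2V(\Box u)-2\varepsilon\sum_k|A(e_k,V)|^2-2\sum_kS\big(R(V,e_k)e_k,V\big).$$
\end{lemma}

\begin{proof}
Fix $(p,t)$ and let $W$ be the parallel extension of $V(p,t)$. We have
$$Q(u)=2du(W)-s(W,W)+s(V-W,V-W).$$
The last term is non-negative and vanishes to second order at $(p,t)$, so its image under $\Box$ is non-positive there. Hence, at this point,
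$$\Box Q(u)\le2(\Box du)(V)-(\Box s)(V,V).$$
By \eqref{weitz}, $(\Box du)(V)=V(\Box u)-s(\Ric V,V)$. When we insert Lemma \ref{evol} with $c\equiv1$, the Ricci terms cancel, and \eqref{signs} gives the claim.
\end{proof}

\section{Proof of the theorem}

Differentiating $\pi_N\circ F=f_t\circ\phi$ in time and using \eqref{hess}, we get
\begin{equation}\label{system}
\partial_tf_t=H_N-df_t(H_M)=\trace_g\nabla df_t.
\end{equation}
In particular $|\partial_tf_t|^2\le2|H|^2$. The letter $C$ will denote constants independent of time.

\begin{lemma}\label{c0}
As $t\to T$, the maps $f_t$ converge uniformly to a map $f_T$, and the graphs stay in a compact subset of $M\times N$. If $T=\infty$, then $f_T$ is constant.
\end{lemma}

\begin{proof}
The volume $\mathcal V(t)$ of the graph satisfies $\mathcal V'=-\int|H|^2dv_g$. By Lemma \ref{decay},
$$0\le\mathcal V(t)-\vol(M)\le Ce^{-\kappa t}.$$
Since $dv_{\gm}\le dv_g$, for every integer $0\le j<T$ we have
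$$\int_j^T\!\!\int_M|\partial_tf_t|^2\,dv_{\gm}dt\le2\big(\mathcal V(j)-\vol(M)\big)\le Ce^{-\kappa j}.$$
Apply the Cauchy--Schwarz inequality on each interval $[j,j+1]\cap[0,T)$ and sum over $j$. This gives
$$\int_M\int_0^T|\partial_tf_t|\,dt\,dv_{\gm}<\infty.$$
So for almost every $x$ the curve $t\mapsto f_t(x)$ has finite length, and it converges because $N$ is complete. The maps $f_t$ are $1$-Lipschitz, so they converge uniformly on $M$. Thus $(x,t)\mapsto f_t(x)$ is continuous on the compact space $M\times[0,T]$ and has compact image. The last assertion follows from Lemma \ref{decay}.
\end{proof}

From here on we label the point $(x,f_t(x))$ of the flow by $z=(x,t)$. The operator $\Box$ keeps its geometric meaning. In these labels $(1-c_0)\gm\le s\le\gm$, so $Q(u)$ is uniformly comparable to $|du|^2_{\gm}$.

By Lemma \ref{c0} and \eqref{signs}, the curvature term in Lemma \ref{bochner} is at most $CQ(u)$. This has two consequences.

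\begin{itemize}
\item[(a)] \emph{If $y$ is a smooth function on $M\times N$, then $Q(y)\le C$ and $\Box Q(y)\le C$.} Indeed, $Q(y)$ and $V$ are bounded by Lemma \ref{c0}. Differentiating \eqref{ambient} gives
$$V(\Box y)=-\sum_k(\bar\nabla_V\bar\nabla^2y)(e_k,e_k)-2\sum_k\bar\nabla^2y\big(A(e_k,V),e_k\big).$$
The first sum is bounded. Up to a constant, the second is absorbed by the term $-2\varepsilon\sum_k|A(e_k,V)|^2$ of Lemma \ref{bochner}.

\item[(b)] \emph{If $T<\infty$ and $w$ is a smooth solution of $\Box w=0$ on $M\times[\tau,T)$, then the functions $w(\cdot,t)$ are uniformly Lipschitz on $(M,\gm)$.} Indeed, $\Box Q(w)\le CQ(w)$, so $Q(w)$ is bounded by the maximum principle.
\end{itemize}

Suppose for the moment that $T<\infty$, and fix $x_0\in M$. For a bounded function $u$ put
$$u^*:=\limsup_{z\to(x_0,T)}u(z).$$
Upper limits are in general only subadditive. For subsolutions, (b) makes them additive.

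\begin{lemma}\label{add}
Let $T<\infty$, and let $u_1,\dots,u_l$ be bounded smooth functions on $M\times[0,T)$ with $\Box u_i\le C$. Then
$$(u_1+\dots+u_l)^*=u_1^*+\dots+u_l^*.$$
\end{lemma}

\begin{proof}
After subtracting $Ct$ we may assume that $\Box u_i\le0$. Choose a smooth function $\rho\ge0$ on $M$ that vanishes only at $x_0$. By \eqref{ambient}, $|\Box\rho|\le C_0$ for some constant $C_0$. If $\Box w=0$ on $M\times[\tau,T)$ and $a\in\mathbb R$, $b\ge0$, then comparison with $a+b\rho+C_0b(t-\tau)$ shows that
\begin{equation}\label{barrier}
w(\cdot,\tau)\le a+b\rho\quad\Longrightarrow\quad w^*\le a+C_0b(T-\tau).
\end{equation}

\emph{Step 1. Every such $w$ has a limit at $(x_0,T)$.} Given $\delta>0$, statement (b) provides a number $b$ with $|w(x,t)-w(x_0,t)|\le\delta+b\rho(x)$ for all $x$ and $t$. Applying \eqref{barrier} to $w$ and $-w$, with initial time $t$, we get
$$w^*+(-w)^*\le2\delta+2C_0b(T-t).$$
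Let $t\to T$ and then $\delta\to0$. This shows that the upper and lower limits of $w$ agree.

\emph{Step 2.} Let $u$ be bounded and smooth with $\Box u\le0$. For $\tau<T$, let $w$ solve the linear heat equation $\Box w=0$ on $M\times[\tau,T)$ with $w(\cdot,\tau)=u(\cdot,\tau)$. Denote its limit at $(x_0,T)$ by $L_\tau(u)$. Clearly $L_\tau$ is additive, so it suffices to prove that $L_\tau(u)\to u^*$ as $\tau\to T$.

The maximum principle gives $u\le w$, and hence $u^*\le L_\tau(u)$. Conversely, let $\delta>0$. By the definition of $u^*$ and the boundedness of $u$, there is a number $b$ such that $u(\cdot,\tau)\le u^*+\delta+b\rho$ for all $\tau$ close to $T$. Then \eqref{barrier} gives
$$L_\tau(u)\le u^*+\delta+C_0b(T-\tau).$$
Again let $\tau\to T$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{c1}
Whether $T$ is finite or not, $df_t$ extends continuously to $M\times[0,T]$.
\end{lemma}

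\begin{proof}
For $T=\infty$ this follows from Lemmas \ref{decay} and \ref{c0}. Let $T<\infty$. It is enough to show that $df_t(x)$ has a limit at each point $(x_0,T)$.

Choose smooth functions $x^1,\dots,x^m$ on $M$ and $y^1,\dots,y^n$ on $N$ that are coordinates near $x_0$ and $f_T(x_0)$, respectively. For $a\in\mathbb R^{m+n}$ let $\ell_a$ be the linear combination of these $m+n$ functions with coefficient vector $a$, and put $q_a:=Q(\ell_a)$. By (a), Lemma \ref{add} applies to the functions $q_a$. Since $q_a$ is a quadratic form in $a$, the sum
$$q:=q_{a_1}+\dots+q_{a_{m+n}}$$
is the same for all orthonormal bases $\{a_i\}$ of $\mathbb R^{m+n}$.

Pick a sequence $z_j\to(x_0,T)$ with $q(z_j)\to q^*$. After passing to a subsequence, the Jacobian matrices $(\partial_if^\alpha)(z_j)$ converge to a matrix $(B_i^\alpha)$. For any orthonormal basis, Lemma \ref{add} gives
$$\sum_iq_{a_i}(z_j)\to\sum_iq_{a_i}^*,\qquad\text{while}\qquad\limsup_jq_{a_i}(z_j)\le q_{a_i}^*\quad\text{for each }i.$$
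Hence $q_{a_i}(z_j)\to q_{a_i}^*$ for each $i$. As the basis is arbitrary, $q_a(z_j)\to q_a^*$ for every $a$.

Now fix $\alpha$ and take $\ell_a=y^\alpha-\sum_iB^\alpha_ix^i$. Near $(x_0,T)$ the function $q_a$ is comparable to $\sum_i(\partial_if^\alpha-B_i^\alpha)^2$. It therefore tends to $0$ along $z_j$, which means that $q_a^*=0$. Consequently $\partial_if^\alpha(z)\to B_i^\alpha$ as $z\to(x_0,T)$.
\end{proof}

To finish, we recall the interior $L^p$ and Schauder estimates for scalar linear equations \cite[Ch.~IV, \S10, and Ch.~II, Lemma 3.3]{LSU}. Write $Z_r=\overline{B_r}\times[t_1-r^2,t_1]\subset\mathbb R^m\times\mathbb R$, and let $C^{k+\beta}$, $0<\beta<1$, denote the parabolic H\"older spaces. Suppose that $w$ is a smooth solution of
$$\partial_tw-\sum_{i,j}a^{ij}\partial_i\partial_jw=h\quad\text{on }Z_r,\qquad\Lambda^{-1}I\le(a^{ij})\le\Lambda I,$$
and let $r'<r$. Then:
\begin{itemize}
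\item[(i)] The $C^{1+\beta}(Z_{r'})$ norm of $w$ is bounded in terms of $m$, $\beta$, $r$, $r'$, $\Lambda$, $\sup|w|$, $\sup|h|$ and a modulus of continuity of the $a^{ij}$.
\item[(ii)] For $k\ge0$, the $C^{k+2+\beta}(Z_{r'})$ norm of $w$ is bounded in terms of $k$, the same data, and the $C^{k+\beta}(Z_r)$ norms of $a^{ij}$ and $h$.
\end{itemize}

\begin{proof}[Proof of the Theorem]
Fix $x_0\in M$ and take coordinates near $x_0$ and $f_T(x_0)$. For $x$ near $x_0$ and $t$ near $T$, the system \eqref{system} reads
$$\partial_tf^\alpha-\sum_{i,j}g^{ij}(x,f,Df)\,\partial_i\partial_jf^\alpha=h^\alpha(x,f,Df),$$
where $g^{ij}$ and $h^\alpha$ are smooth functions of their arguments and $\frac12\gm^{-1}\le g^{-1}\le\gm^{-1}$. By Lemmas \ref{c0} and \ref{c1}, the coefficients and the right hand side are bounded and uniformly continuous in $(x,t)$, also when $T=\infty$.

Apply (i) to each component $f^\alpha$, on cylinders of a fixed size with $t_1<T$. This bounds $f$ and $Df$ in $C^\beta$, independently of $t_1$. Repeated use of (ii) then bounds all derivatives of $f$ near $x_0$, uniformly as $t\to T$. Since $M$ is compact, these bounds hold on all of $M$, and $f_t\to f_T$ smoothly.

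If $T$ were finite, $f_t$ would be smooth on $M\times[0,T]$. So would the diffeomorphisms $\phi$, which form the flow of the vector field $H_M$. Short time existence, starting from the graph of $f_T$, would then continue $F$ beyond $T$, contrary to maximality. Hence $T=\infty$. The decay estimate is Lemma \ref{decay}, and the smooth limit is constant by Lemma \ref{c0}.
\end{proof}

\begin{remark}
The curvature hypotheses were used only to prove Lemma \ref{decay}. For any compact $M$ and complete $N$, the remaining arguments show that a graphical flow on a finite interval $[0,T)$ extends past $T$, provided that $f_t^*\gn\le c_0\gm$ with $c_0<1$. The positivity of $s$ is essential in Lemma \ref{bochner}, so the proof does not cover the area decreasing results of \cite{TW,LL,SS1,ASS}.
\end{remark}

\begin{thebibliography}{LSU68}

\bibitem[ASS22]{ASS} R. Assimos, A. Savas-Halilaj and K. Smoczyk, \emph{Graphical mean curvature flow with bounded bi-Ricci curvature}, arXiv:2201.05523 (2022).

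\bibitem[Caf82]{C} L. A. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. \textbf{35} (1982), 833--838.

\bibitem[ES64]{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem[Eva82]{E} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 333--363.

\bibitem[Kry82]{K} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 487--523.

\bibitem[LSU68]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem[LL11]{LL} K.-W. Lee and Y.-I. Lee, \emph{Mean curvature flow of the graphs of maps between compact manifolds}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5745--5759.

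\bibitem[SS14]{SS1} A. Savas-Halilaj and K. Smoczyk, \emph{Homotopy of area decreasing maps by mean curvature flow}, Adv. Math. \textbf{255} (2014), 455--473; arXiv:1302.0748.

\bibitem[SS15]{SS2} A. Savas-Halilaj and K. Smoczyk, \emph{Evolution of contractions by mean curvature flow}, Math. Ann. \textbf{361} (2015), 725--740; arXiv:1312.0783.

\bibitem[Smo04]{Sm1} K. Smoczyk, \emph{Longtime existence of the Lagrangian mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{20} (2004), 25--46.

\bibitem[Smo12]{Sm2} K. Smoczyk, \emph{Mean curvature flow in higher codimension: introduction and survey}, in Global Differential Geometry, Springer, 2012, 231--274.

\bibitem[TW04]{TW} M.-P. Tsui and M.-T. Wang, \emph{Mean curvature flows and isotopy of maps between spheres}, Comm. Pure Appl. Math. \textbf{57} (2004), 1110--1126.

\bibitem[Wan02]{W} M.-T. Wang, \emph{Long-time existence and convergence of graphic mean curvature flow in arbitrary codimension}, Invent. Math. \textbf{148} (2002), 525--543.

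\bibitem[Whi05]{Wh} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
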